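\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Asymptotic Efficiency of Multiparameter Quantum Estimators in the Zone of Moderate Deviation Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact local minimax error exponent of confidence sets for a smooth vector functional of an unknown quantum state. The result holds in the whole zone of moderate deviations, for all collective measurements and all bounded convex shapes. For two incompatible parameters, Gaussian estimators are efficient only if the confidence set is an ellipse. We also show that, in analytic models of constant rank, the attainable Gaussian rate functions are exactly those allowed by the Holevo bound. This gives the Bahadur efficiency bound for a multidimensional quantum parameter.
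\end{abstract}

\section{Introduction}

Confidence sets for the parameters of a quantum state are usually derived from a normal approximation. The limiting covariance of an estimator is restricted by the Holevo bound \cite{ho}, and quantum local asymptotic normality shows that this bound is attainable \cite{kg,ych,fy}. These results, and the finite-sample version in \cite{ni}, approximate distributions up to an additive error. When the significance level is smaller than that error, they do not say how many copies of the state are needed or which measurement is best.

In classical statistics such questions are answered by Bahadur efficiency \cite{ba} and by its extension to deviations of size $b_n$, where
\begin{equation}\label{zone}
b_n\to0,\qquad s_n=nb_n^2\to\infty .
\end{equation}
There the Gaussian rate function determined by the Fisher information is optimal for every shape of confidence set. For a multidimensional parameter, Ermakov \cite{er} proved the local minimax bound with sharp asymptotics in a part of the zone (\ref{zone}).

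For a scalar quantum parameter the Bahadur bound was studied by Nagaoka \cite{na} and Hayashi \cite{h02}. Under a uniformity condition on the estimators, Hayashi showed that the attainable bound is $J/2$, where $J$ is the symmetric logarithmic derivative Fisher information. For a fixed tolerance, a Chernoff-type bound is given in \cite{me} and shown to be attained for commuting states.

For several parameters, optimal exponents have been found in unitarily invariant problems. These are the estimation of a pure state \cite{h98}, of the spectrum \cite{h02,ke}, and of the whole state by covariant measurements. In the last problem Keyl \cite{ke} computed a rate function and conjectured its optimality, which was recently proved by Grootveld, Maloney, Pollack and Wu \cite{gm}. Without this symmetry, Yang, Chiribella and Hayashi \cite{ych} bounded the tail of the \emph{limiting} distribution outside ellipsoids that are suitably related to the model.

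To our knowledge two basic questions have remained open. The first goes back to \cite{ke}: which rate functions are possible for an estimator of a given function of the state, if no covariance is imposed? The second is what replaces Hayashi's bound when the parameter is a vector. We answer the first question in the zone (\ref{zone}), and the second for analytic models of constant rank.

The answer to the first question has no classical analogue. Suppose a qubit is near the north pole of the Bloch sphere. We want intervals of half-width $b$ for the means of both $\sigma_x$ and $\sigma_y$, at joint level $1-\alpha$. As $b,\alpha\to0$, the best Gaussian estimator allowed by the Holevo bound needs
$$
(4+o(1))\,b^{-2}\ln(1/\alpha)
$$
copies. The optimal estimator needs
$$
(3.39\ldots+o(1))\,b^{-2}\ln(1/\alpha)
$$
copies. The second constant is the reciprocal of the maximum of the torsion function of a square.

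We write $x'$ for the transpose, $A^*$ for the adjoint and $g''$ for the Hessian. Inner products are linear in the second argument. The norm $\|\cdot\|$ is the operator norm, and $\|\cdot\|_1$ is the trace norm. For a real matrix $V>0$ we put $|x|_V=(x'V^{-1}x)^{1/2}$. We abbreviate ``plurisubharmonic'' to psh, and often write $b,s$ for $b_n,s_n$.

\section{Main Results}

We are given $n$ copies of a state $\rho$ on $\mathbb C^d$, $d\ge2$. An estimator $\hat T_n$ is the outcome of an arbitrary positive operator valued measure $M_n(dx)$ on $(\mathbb C^d)^{\otimes n}$ with outcomes in $\mathbb R^k$. We begin with the case where $\rho$ is completely unknown and $T(\rho)$ is to be estimated.

\medskip\noindent{\bf A1.} $T$ is a $C^1$ map from the Hermitian $d\times d$ matrices to $\mathbb R^k$.
\medskip

At each state $\rho$ there are Hermitian matrices $X_1,\dots,X_k$ such that $\Tr\rho X_j=0$ and the derivative of $T_j$ in a traceless direction $H$ equals $\Tr X_jH$. Put
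\begin{equation}\label{Z}
Z(\rho)=(\Tr\rho X_jX_l)_{j,l=1}^k,\qquad Y_n=b_n^{-1}(\hat T_n-T(\rho)).
\end{equation}
The matrix $Z=Z(\rho)$ is Hermitian and nonnegative. Its imaginary part measures the incompatibility of the components of $T$.

Denote by $\mathcal J(Z)$ the class of continuous functions $I:\mathbb R^k\to[0,\infty)$ such that $\inf I=0$ and
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}I\big(x+2\Re(e^{i\varphi}Za)\big)\,d\varphi\le I(x)+a^*Za,
\qquad x\in\mathbb R^k,\ a\in\mathbb C^k .
\end{equation}
Let $\lambda_Z(H)$ be the largest eigenvalue of $Z^{1/2}HZ^{1/2}$. For $I\in C^2$, condition (\ref{mean}) means $\lambda_Z(I'')\le1$. If $Z$ is invertible, this reads $I''(x)\le Z^{-1}$ for all $x$. In particular, $|x|_V^2/2$ belongs to $\mathcal J(Z)$ if and only if $V\ge Z$.

The first theorem identifies $\mathcal J(Z)$ as the class of attainable rate functions. For bounded $F$ put
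$$
v(F,Z)=\inf_{I\in\mathcal J(Z)}\ \sup_x\,(F(x)-I(x)).
$$

\begin{theorem}\label{t1}
Assume A1 and (\ref{zone}). Let $F:\mathbb R^k\to\mathbb R$ be bounded and uniformly continuous.

(i) For any estimator, any state $\rho_0$ and any $C_n\to\infty$,
$$
\liminf_{n\to\infty}\ s_n^{-1}\ln\sup_{\|\rho-\rho_0\|_1\le C_nb_n}E_\rho\exp\{s_nF(Y_n)\}\ge v(F,Z(\rho_0)).
$$

(ii) There is an estimator such that, for every $\rho_0$ and every $\delta_n\to0$,
$$
\limsup_{n\to\infty}\ s_n^{-1}\ln\sup_{\|\rho-\rho_0\|_1\le\delta_n}E_\rho\exp\{s_nF(Y_n)\}\le v(F,Z(\rho_0)).
$$
\end{theorem}

For confidence sets we make the following assumption.

\medskip\noindent{\bf B1.} The set $\Omega\subset\mathbb R^k$ is open, bounded and convex, and contains $0$.
\medskip

Put
$$
R(Z,\Omega)=\sup_{I\in\mathcal J(Z)}\ \inf_{x\notin\Omega}I(x).
$$

\begin{theorem}\label{t2}
Assume A1, B1 and (\ref{zone}). For any estimator, any $\rho_0$ and any $C_n\to\infty$,
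\begin{equation}\label{low}
\liminf_{n\to\infty}\ s_n^{-1}\ln\sup_{\|\rho-\rho_0\|_1\le C_nb_n}P_\rho(\hat T_n-T(\rho)\notin b_n\Omega)\ge-R(Z(\rho_0),\Omega).
\end{equation}
There is an estimator for which the left-hand side converges to $-R(Z(\rho_0),\Omega)$ at every $\rho_0$, whenever $C_nb_n\to0$.
\end{theorem}

No assumption is made on the rank or the spectrum of $\rho_0$. We compare $R$ with the best exponent given by a Gaussian rate function,
$$
R_G(Z,\Omega)=\sup_{V,c}\ \inf_{x\notin\Omega}\tfrac12|x-c|_V^2\le R(Z,\Omega).
$$
Here $c\in\mathbb R^k$, and $V$ runs over real positive definite matrices with $V\ge Z$.

\begin{theorem}\label{t3}
Assume B1, and let $Z=Z(\rho_0)\ne0$.

(i) Suppose $g\in C^2(\Omega)\cap C(\bar\Omega)$ satisfies $\lambda_Z(g'')=1$ in $\Omega$ and $g=0$ on $\partial\Omega$. Then $R(Z,\Omega)=-\min g$.

(ii) If $\Omega=\{x:x'Qx<1\}$ with $Q>0$, then
$$
R=R_G=\big(2\|Q^{1/2}ZQ^{1/2}\|\big)^{-1}.
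$$

(iii) If $Z=\left(\begin{smallmatrix}1&i\\-i&1\end{smallmatrix}\right)$, then $R=\max u$, where $-\Delta u=1$ in $\Omega$ and $u=0$ on $\partial\Omega$.

(iv) If $k=2$ and $\Im Z\ne0$, then $R>R_G$ unless $\Omega$ is an ellipse.
\end{theorem}

The example in the Introduction is case (iii) with $\Omega=(-1,1)^2$. The classical value of $\max u$ for this square is $0.2946\ldots$. The condition $V\ge Z$ becomes $\Tr V^{-1}\le1$. It forces $\max_jV_{jj}\ge2$, and so $R_G=1/4$.

We now turn to parametric models $\rho_\theta$, $\theta\in\mathbb R^k$.

\medskip\noindent{\bf A2.} Near $\theta_0$ the map $\theta\mapsto\rho_\theta$ is real analytic and the rank of $\rho_\theta$ is constant. The derivatives $\partial_j\rho$ at $\theta_0$ are linearly independent.
\medskip

Let $\mathcal X$ be the set of Hermitian tuples $X=(X_1,\dots,X_k)$ with $\Tr\rho_{\theta_0}X_j=0$ and $\Tr X_j\partial_l\rho=\delta_{jl}$. Put $Z(X)=(\Tr\rho_{\theta_0}X_jX_l)$. The Holevo region is
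$$
\mathcal V=\{V\text{ real symmetric}:\ V\ge Z(X)\text{ for some }X\in\mathcal X\}.
$$
We say that $\hat\theta_n$ has \emph{Gaussian rate $V>0$ along $b_n$} if, for all $C,r>0$,
\begin{equation}\label{gauss}
\limsup_{n\to\infty}\ s_n^{-1}\ln\sup_{|\theta-\theta_0|\le Cb_n}P_\theta(|\hat\theta_n-\theta|_V>rb_n)\le-r^2/2 .
\end{equation}

\begin{theorem}\label{t4}
Assume A2.

(i) If an estimator has Gaussian rate $V$ along some sequence (\ref{zone}), then $V\in\mathcal V$.

(ii) If $V>Z(X)$ for some $X\in\mathcal X$, then a single estimator satisfies (\ref{gauss}) along every sequence (\ref{zone}). This remains true when $Cb_n$ is replaced by any $\delta_n\to0$.

(iii) Along a given sequence (\ref{zone}), a Gaussian rate $V$ is attainable if and only if $V\in\mathcal V$.
\end{theorem}

Define the locally uniform Bahadur exponent of an estimator by
$$
\beta=\liminf_{\epsilon\to0}\ \liminf_{n\to\infty}\ \frac{-1}{n\epsilon^2}\ln\sup_{|\theta-\theta_0|\le\sqrt\epsilon}P_\theta(|\hat\theta_n-\theta|>\epsilon).
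$$

\begin{corollary}\label{c1}
Assume A2. The supremum of $\beta$ over all estimators equals
$$
\Big(2\min_{X\in\mathcal X}\|Z(X)\|\Big)^{-1}.
$$
\end{corollary}

For $k=1$ this is Hayashi's value $J/2$. Other ellipsoids are covered by a linear change of parameter.

All these results concern logarithmic asymptotics with $d$ and $k$ fixed. Condition (\ref{gauss}) involves all radii $r$ at once, and we do not determine the best exponent for a single radius in a general submodel. We also make no claim about Theorem \ref{t4}(i) for models that are not analytic.

Theorems \ref{t1} and \ref{t2} are proved in section 3. Section 4 contains the proofs of Theorem \ref{t4} and Corollary \ref{c1}. Theorem \ref{t3} is proved in section 5, and three auxiliary lemmas in section 6.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

Let $\mathcal H\cong\mathbb C^d\otimes\mathbb C^d$ be the space of complex $d\times d$ matrices with $\langle A,B\rangle=\Tr A^*B$, and let $D=d^2$. A vector $\psi\in\mathcal H$ is a purification of $\rho$ if $\psi\psi^*=\rho$. Measuring $M_n$ on $\rho^{\otimes n}$ is then the same as measuring $M_n\otimes1$ on $\psi^{\otimes n}$.

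For $\psi\ne0$ put $t(\psi)=T(\psi\psi^*/|\psi|^2)$, and let $L_\psi$ be the real differential of $t$. If $\psi$ is a purification of $\rho_0$, $L=L_\psi$, $Z=Z(\rho_0)$ and $\xi_j=X_j\psi$, then
$$
(Lz)_j=2\Re\langle\xi_j,z\rangle,\qquad\langle\xi_j,\xi_l\rangle=Z_{jl},\qquad\langle\psi,\xi_j\rangle=0 .
$$
Write $z=\sum_la_l\xi_l+z^\perp$, with $z^\perp$ orthogonal to all $\xi_j$. Then
\begin{equation}\label{lift}
L(e^{i\varphi}z)=2\Re(e^{i\varphi}Za),\qquad|z|^2=a^*Za+|z^\perp|^2 .
\end{equation}
Hence (\ref{mean}) is equivalent to the statement
\begin{equation}\label{psh}
w\mapsto|w|^2-I(y+Lw)\ \text{ is psh on }\mathcal H\text{ for every }y\in\mathbb R^k .
\end{equation}
Computing the Levi form gives the $C^2$ criterion stated in section 2.

Adding a constant to $F$, we assume $-m\le F\le0$. Then $v=v(F,Z)\in[-m,0]$. For each $\epsilon\in(0,1)$ there is $K>0$ such that
\begin{equation}\label{uc}
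F(x)\le F(\tilde x)+\epsilon+K|x-\tilde x|\qquad\text{for all }x,\tilde x .
\end{equation}

\medskip{\it Proof of Theorem \ref{t1}(i).}
As in the classical theory \cite{ha,er}, we pass to a Bayes risk and bound the posterior risk separately for each outcome. No normal approximation of the posterior is available here. Instead we show that its logarithm always produces a function of the class $\mathcal J(Z)$.

Fix a purification $\psi_0$ of $\rho_0$. For $w\in\psi_0^\perp$ put
$$
\rho(w)=\frac{(\psi_0+bw)(\psi_0+bw)^*}{1+b^2|w|^2}.
$$
Write $M_n(dx)=\Pi_x\,\nu(dx)$, where $\nu=\Tr M_n$, $\Pi_x\ge0$ and $\Tr\Pi_x=1$. With the prior weight $e^{-\epsilon s|w|^2}$, the joint density of $x$ and $w$ is
$$
q_x(w)=e^{-\epsilon s|w|^2}\,\frac{|(\Pi_x^{1/2}\otimes1)(\psi_0+bw)^{\otimes n}|^2}{(1+b^2|w|^2)^n}\le e^{-\epsilon s|w|^2}.
$$
The logarithm of the numerator is psh, and so is $b^2|w|^2-\ln(1+b^2|w|^2)$. Therefore $\ln q_x(w)+(1+\epsilon)s|w|^2$ is psh. Also $q_x(w)>0$ whenever $\rho(w)$ is invertible, which holds for almost all $w$.

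Choose $r\in(0,1]$ with $K\|L\|r\le\epsilon$, and put
$$
\phi_x(w)=s^{-1}\ln\int_{|z|\le r}q_x(w+z)\,dz .
$$
This function is continuous and tends to $-\infty$ at infinity. The difference $|w+z|^2-|w|^2$ is pluriharmonic in $w$, and an integral of functions with psh logarithm has psh logarithm. Hence $\phi_x(w)+(1+\epsilon)|w|^2$ is psh.

Let $\mu_x=\max\phi_x$ and $y_x=(x-T(\rho_0))/b$. Define
\begin{equation}\label{Ix}
I_x(y)=\frac1{1+\epsilon}\min_w\big\{\mu_x-\phi_x(w)+K|y-y_x+Lw|\big\}.
\end{equation}
This function is Lipschitz and has minimum $0$. Suppose $w$ is a minimizer for $y$, and let $z=\sum a_l\xi_l$. Use $w-e^{i\varphi}z$ as a competitor at the point $y+L(e^{i\varphi}z)$, and average over $\varphi$. By (\ref{lift}) we obtain (\ref{mean}). Thus $I_x\in\mathcal J(Z)$.

By the definition of $v$, there is $y$ with $F(y)-I_x(y)\ge v-\epsilon$. In particular $I_x(y)\le m+1$. Let $w$ be the corresponding minimizer in (\ref{Ix}). By (\ref{uc}),
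$$
F(y_x-Lw)+\phi_x(w)-\mu_x\ge F(y)-\epsilon-(1+\epsilon)I_x(y)\ge v-(m+3)\epsilon .
$$
On the ball of radius $r$ around $w$, the value of $F(y_x-L\,\cdot)$ drops by at most $2\epsilon$. Since $\mu_x\ge\phi_x(0)$, we get
$$
\int e^{sF(y_x-Lz)}q_x(z)\,dz\ge e^{s(v-(m+5)\epsilon)}\int_{|z|\le r}q_x(z)\,dz .
$$
This holds for $\nu$-almost every $x$. Integration over $\nu(dx)$ gives
\begin{equation}\label{bayes}
\int e^{-\epsilon s|z|^2}E_{\rho(z)}e^{sF(y_x-Lz)}\,dz\ge c\,e^{s(v-(m+6)\epsilon)},
\end{equation}
where $c>0$ does not depend on $n$.

Choose $C$ with $\epsilon C^2/2>2m+7$. Since $F\le0$, the region $|z|>C$ contributes $O(e^{-\epsilon sC^2/2})$ to (\ref{bayes}), which is negligible. For $|z|\le C$ and large $n$ we have $\|\rho(z)-\rho_0\|_1\le C_nb$. Moreover $Y_n=y_x-Lz+o(1)$, uniformly in such $z$ and in $x$. By (\ref{uc}), the lower limit in (i) is at least $v-(m+7)\epsilon$. Letting $\epsilon\to0$ completes the proof.

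\medskip{\it Proof of Theorem \ref{t1}(ii).}
Let $0<\eta<1/3$ and $\sigma=(1-2\eta)s$. A \emph{seed} is a pair $(h,y)$, where $y\in\mathbb R^k$ and $h$ is a probability density on $\mathcal H$ of the form
$$
h(w)=|f(w)|^2e^{-\sigma|w|^2},\qquad f\text{ entire}.
$$
For a real linear map $\tilde L:\mathcal H\to\mathbb R^k$ put
$$
A(\tilde L,h,y)=\int\exp\{sF(y+\tilde Lw)+\eta s|w|^2\}\,h(w)\,dw .
$$
Let $\omega_F$ be the modulus of continuity of $F$. Let $\omega$ be that of $\psi\mapsto L_\psi$ on the set $1/2\le|\psi|\le2$.

The first lemma says that any seed can be realized, after a pilot estimate $\hat\psi$ of a purification has been obtained.

\begin{lemma}\label{l1}
For every Borel rule $\hat\psi\mapsto(h_{\hat\psi},y_{\hat\psi})$ there is an estimator with the following property. Let $-m\le F\le0$, $K_1=(m/\eta)^{1/2}$ and $\delta=\sqrt b+bK_1\le1/2$. Then, for all $\rho$,
\begin{equation}\label{red}
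E_\rho e^{sF(Y_n)}\le e^{s\omega_F(K_1\omega(\delta))}\sup_{\hat\psi}A(L_{\hat\psi},h_{\hat\psi},y_{\hat\psi})+e^{-\eta^2n/2}+2^De^{-\eta nb/2}.
\end{equation}
The supremum is over all $\hat\psi$ within distance $\sqrt b$ of a purification of $\rho$. The estimator depends on $b$ only through the vectors $by_{\hat\psi}$ and the laws of $bw$ under $h_{\hat\psi}$.
\end{lemma}

The second lemma supplies good seeds.

\begin{lemma}\label{l2}
Let $u$ be continuous and psh on $\mathbb C^D$, and let $0<r\le1$. There is an entire function $f$ with $f(0)=1$ and
$$
\int|f|^2e^{-u}(1+|w|^2)^{-D-2}\,dw\le C_r\exp\Big\{\max_{|w|\le r}(-u)\Big\},
$$
where $C_r$ depends only on $r$ and $D$.
\end{lemma}

Let $\eta=\eta_n\to0$ so slowly that
\begin{equation}\label{slow}
\eta/b\to\infty,\qquad\delta\to0,\qquad\omega_F(K_1\omega(\delta))\to0 .
\end{equation}
Then the first factor in (\ref{red}) is $e^{o(s)}$. The last two terms are $o(e^{-cs})$ for every $c$.

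For each $\hat\psi\ne0$ choose a seed for which $A(L_{\hat\psi},h,y)$ is at most twice its infimum $A_n(\hat\psi)$ over all seeds. This choice can be made Borel. Indeed, a seed with finite $A$ gives a continuous function of $\hat\psi$, so by Lindel\"of's theorem a countable family of seeds has the same infimum. The rule does not involve $\rho_0$.

By (\ref{red}) and compactness, it suffices to prove the following. If $\hat\psi_n$ converges to a purification $\psi$ of $\rho_0$, then
\begin{equation}\label{An}
\limsup s^{-1}\ln A_n(\hat\psi_n)\le v(F,Z(\rho_0)).
\end{equation}

Fix $\epsilon,\gamma\in(0,1)$ and put $L=L_\psi$. Choose $I\in\mathcal J(Z)$ with $F\le v+\epsilon+I$. Choose $y$ and $r\le1$ such that $I(y+Lw)<\epsilon$ for $|w|\le r$. By (\ref{psh}), Lemma \ref{l2} applies to
$$
u(w)=(1-\gamma)s\big(|w|^2-I(y+Lw)\big),
$$
and $-u\le s\epsilon$ for $|w|\le r$. Let $f$ be the resulting function. By the mean value inequality, $\int|f|^2e^{-\sigma|w|^2}dw\ge(\pi/\sigma)^D$. For large $n$ this integral is finite, and the normalized density satisfies
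$$
h(w)\le s^D|f(w)|^2e^{-\sigma|w|^2}.
$$
We have $L_{\hat\psi_n}\to L$, and $F\le(1-\gamma)F$ because $F\le0$. So (\ref{uc}) gives, for large $n$ and all $w$,
$$
F(y+L_{\hat\psi_n}w)\le(1-\gamma)\big(v+\epsilon+I(y+Lw)\big)+2\epsilon+\gamma|w|^2/4 .
$$
Therefore
$$
A_n(\hat\psi_n)\le s^De^{s((1-\gamma)(v+\epsilon)+2\epsilon)}\int|f|^2e^{-u}e^{-s(3\gamma/4-3\eta)|w|^2}\,dw .
$$
For large $n$ we have $s(3\gamma/4-3\eta)\ge D+2$. The integral is then at most $C_re^{s\epsilon}$. Letting $\epsilon,\gamma\to0$ proves (\ref{An}).

\medskip{\it Proof of Theorem \ref{t2}.}
If $I\in\mathcal J(Z)$, then $\lambda^2I(\cdot/\lambda)\in\mathcal J(Z)$. Hence $R(Z,\lambda\Omega)=\lambda^2R(Z,\Omega)$.

Suppose (\ref{low}) fails. Then there are $\lambda>1$ and $R_1>\lambda^2R(Z,\Omega)$ such that the supremum in (\ref{low}) is at most $e^{-sR_1}$ along a subsequence. By B1, $\bar\Omega\subset\lambda\Omega$. Take a continuous $F$ with values in $[0,R_1]$ that equals $0$ on $\Omega$ and $R_1$ outside $\lambda\Omega$. Along the subsequence, $E_\rho e^{sF(Y_n)}\le2$ on the whole neighbourhood. Theorem \ref{t1}(i) gives $v(F,Z)\le0$. This implies $R(Z,\lambda\Omega)\ge R_1$, a contradiction.

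For attainability put $F_j(x)=-j\operatorname{dist}(x,\mathbb R^k\setminus\Omega)$. Use the estimator of Theorem \ref{t1}(ii) with $F=F_{j_n}$, where $j_n\to\infty$ so slowly that (\ref{slow}) still holds. We have
$$
P_\rho(Y_n\notin\Omega)\le E_\rho\exp\{sF_{j_n}(Y_n)\}.
$$
For each fixed $j$, eventually $F_{j_n}\le F_j$. So (\ref{red}) and (\ref{An}) bound the upper limit by $v(F_j,Z)$. Finally, $\sup(F_j-I)\to-\inf_{x\notin\Omega}I(x)$ as $j\to\infty$, for each $I\in\mathcal J(Z)$. Hence $\inf_jv(F_j,Z)\le-R(Z,\Omega)$.

\section{Proofs of Theorem \ref{t4} and Corollary \ref{c1}}

We take $\theta_0=0$. The lower bound is proved by a Phragm\'en--Lindel\"of argument of the kind used for Hardy's uncertainty principle \cite{hardy}. It is applied along logarithmic spirals in the complexified model. The required linear algebra is collected in the next lemma. Let $d_0$ be the rank of $\rho_0$.

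\begin{lemma}\label{l3}
Assume A2, and let $V>0$, $V\notin\mathcal V$. After a linear change of parameter there exist:
\begin{itemize}
\item a matrix $Z=Z(X)$ with $X\in\mathcal X$, and a real $k\times k$ matrix $B$;
\item a matrix $P=1+iS$, where $S$ is real antisymmetric and $\|S\|<1$;
\item a holomorphic map $\Psi$ from a neighbourhood of $0\in\mathbb C^k$ to the $d\times d_0$ matrices.
\end{itemize}
They have the following properties.

(a) $\kappa=\Tr ZP-\Tr V>0$ and $\Tr B=2\Tr ZP$.

(b) $|\Psi(0)|=1$, $\langle\Psi(0),\Psi(\gamma)\rangle=1$ and $|\Psi(\gamma)|^2=1+q(\gamma)+O(|\gamma|^3)$, where $q(\gamma)=(P\gamma)^*Z(P\gamma)$.

(c) For real $\gamma$, $\Psi(\gamma)\Psi(\gamma)^*/|\Psi(\gamma)|^2=\rho_{B\gamma}$.
\end{lemma}

{\it Proof of Theorem \ref{t4}(i).}
Suppose (\ref{gauss}) holds with $V\notin\mathcal V$, and apply Lemma \ref{l3}. The matrix $W=(2/\pi)\arctan S$ is real and antisymmetric. Put $K_0=e^{\pi\|W\|/2}$ and fix $R>1$. Below, constants denoted by $K$ do not depend on $R$ or $n$. The terms $o(1)$ tend to zero as $n\to\infty$ for fixed $R$, uniformly in $|\gamma|\le K_0R$.

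Choose $K_1$ such that the ball $\{|x|_V\le K_1R\}$ contains $B\gamma$ for all real $\gamma$ with $|\gamma|\le K_0R$. Let $x$ be the projection of $\hat\theta_n/b$ onto this ball in the norm $|\cdot|_V$. The projection does not increase the distance to any such $B\gamma$. Let $M(dx)$ be the measurement with outcome $x$. For $\gamma\in\mathbb C^k$, $|\gamma|\le K_0R$, and large $n$, define
$$
N(\gamma)=s^{-1}\ln\int\big|e^{-s(P\gamma)'x}\big|^2\,\big\langle\Psi(b\gamma)^{\otimes n},(M(dx)\otimes1)\Psi(b\gamma)^{\otimes n}\big\rangle .
$$
The integral is the squared norm of a holomorphic vector function of $\gamma$. Hence $N$ is continuous and psh. Let $P^\gamma$ and $E^\gamma$ refer to $n$ copies of the normalized vector $\Psi(b\gamma)$. By (b),
\begin{equation}\label{N}
N(\gamma)=q(\gamma)+s^{-1}\ln E^\gamma\exp\{-2s\,(\Re P\gamma)'x\}+o(1).
\end{equation}

We need four estimates of $N$. Two follow at once from (\ref{N}):
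\begin{equation}\label{N1}
N(\gamma)\le KR^2+o(1),\qquad\text{and}\qquad N(\gamma)=q(\gamma)+o(1)\ \text{ if }\Re P\gamma=0 .
\end{equation}

Next let $\gamma$ be real, so that $\Re P\gamma=\gamma$ and the state is $\rho_{bB\gamma}$. The variable $y=|x-B\gamma|_V$ is bounded, and
$$
-2\gamma'(x-B\gamma)\le2(\gamma'V\gamma)^{1/2}y\le2\gamma'V\gamma+y^2/2 .
$$
Split the range of $y$ into finitely many short intervals and apply (\ref{gauss}) on each. This gives $E^\gamma e^{sy^2/2}\le e^{o(s)}$. Therefore
\begin{equation}\label{N2}
N(\gamma)\le q(\gamma)-2\gamma'B\gamma+2\gamma'V\gamma+o(1),\qquad\gamma\in\mathbb R^k .
\end{equation}

Finally let $|\gamma|\le K_0$. By (b), the normalized $n$-copy vectors at $\gamma$ and at $0$ have overlap $e^{-s(q(\gamma)/2+o(1))}$. By the Cauchy--Schwarz inequality, this overlap is at most
$$
P^\gamma(|x|_V\le K_2)^{1/2}+P^0(|x|_V>K_2)^{1/2}.
$$
Choose $K_2$ with $K_2^2>2\max_{|\gamma|\le K_0}q(\gamma)$. By (\ref{gauss}) the second term is negligible compared with the overlap. Hence $P^\gamma(|x|_V\le K_2)\ge e^{-s(q(\gamma)+o(1))}$, and (\ref{N}) yields
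\begin{equation}\label{N3}
N(\gamma)\ge-K-o(1),\qquad|\gamma|\le K_0 .
\end{equation}

Consider the sector $0\le\arg\zeta\le\pi/2$, $|\zeta|\le R$. Let $\gamma_1(\zeta),\dots,\gamma_k(\zeta)$ be the columns of
$$
\Gamma(\zeta)=\zeta\exp\{-W\ln\zeta\},\qquad\Gamma(0)=0 .
$$
Then $|\gamma_j(\zeta)|\le K_0|\zeta|$. The function $\mathcal N(\zeta)=\sum_jN(\gamma_j(\zeta))$ is continuous in the sector and subharmonic inside it.

For $t>0$ the matrix $O_t=\exp\{-W\ln t\}$ is real orthogonal. Since $S=\tan(\pi W/2)$, we have $P=e^{i\pi W/2}(\cos(\pi W/2))^{-1}$. Hence
$$
\Gamma(t)=tO_t,\qquad P\Gamma(it)=it\,(\cos(\pi W/2))^{-1}O_t .
$$
The first matrix is real and the second is purely imaginary. Also $(\cos(\pi W/2))^{-2}=1+S^2$. Summing (\ref{N2}) and (\ref{N1}) over the columns, and using (a), we get
$$
\mathcal N(t)\le a_1t^2+o(1),\qquad\mathcal N(it)\le a_2t^2+o(1),
$$
where
$$
a_1=\Tr ZP^2-4\Tr ZP+2\Tr V,\qquad a_2=\Tr Z(1+S^2).
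$$
The identity $P^2+1+S^2=2P$ gives $a_1+a_2=-2\kappa$.

On the half-disc $|z|\le R^2$, $\Im z\ge0$, consider the subharmonic function
$$
\mathcal U(z)=\mathcal N(\sqrt z)-\frac{a_1-a_2}2\Re z+\kappa\Re\Big(z+\frac{2i}\pi z\ln\frac z{R^2}\Big).
$$
For real $z$ the last term equals $\kappa|z|$. So $\mathcal U\le o(1)$ on the diameter. On the semicircle, $\mathcal U\le KR^2+o(1)$ by (\ref{N1}). The harmonic measure of the semicircle at the point $i$ is $(4/\pi)\arctan R^{-2}\le4/(\pi R^2)$. Therefore $\mathcal U(i)\le K+o(1)$.

On the other hand, (\ref{N3}) gives
$$
\mathcal U(i)=\mathcal N(e^{i\pi/4})+\frac{4\kappa}\pi\ln R\ge\frac{4\kappa}\pi\ln R-K-o(1).
$$
Letting $n\to\infty$, we find that $\kappa\ln R$ is bounded uniformly in $R$. This contradicts $\kappa>0$.

\medskip{\it Proof of Theorem \ref{t4}(ii), (iii).}
The map $\theta\mapsto(\Tr\rho_\theta X_j)_{j=1}^k$ has identity Jacobian at $0$. Extend its local inverse to a $C^1$ map $g$ on $\mathbb R^k$, and put $T(\rho)=g((\Tr\rho X_j)_j)$. Then $T(\rho_\theta)=\theta$ near $0$, and $Z(\rho_0)=Z(X)$.

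Fix $\eta<1/8$ with $(1-8\eta)(1-2\eta)V\ge Z(X)$. Put $I(x)=|x|_V^2/2$ and $L=L_{\rho_0^{1/2}}$. By (\ref{psh}), the function
$$
u(\alpha)=(1-8\eta)|\alpha|^2-I(L\alpha)/(1-2\eta)
$$
is psh. Lemma \ref{l2} gives a probability density $h_0(\alpha)=|f(\alpha)|^2e^{-|\alpha|^2}$, not depending on $n$, such that
\begin{equation}\label{h0}
\int\exp\{I(L\alpha)/(1-2\eta)+4\eta|\alpha|^2\}\,h_0(\alpha)\,d\alpha<\infty .
\end{equation}

Given $\hat\psi$, make a Borel choice of a nearest point $\psi_*=\rho_0^{1/2}U$ with $U$ unitary. Take $y=0$, and let $h$ be the law of $w=\alpha U/\sqrt\sigma$, where $\alpha$ has density $h_0$. The law of $bw$ does not depend on $b$. Hence neither does the estimator of Lemma \ref{l1}.

Since $t(\psi U)=t(\psi)$, we have $L_{\psi_*}(\alpha U)=L\alpha$. So (\ref{h0}) shows that
$$
\int\exp\{sI(L_{\psi_*}w)+2\eta s|w|^2\}\,h(w)\,dw=O(1).
$$
Apply (\ref{red}) with $F=\min(I,m)-m$ and $\rho=\rho_\theta$, $|\theta|\le\delta_n$. In the supremum we have $|\hat\psi-\psi_*|\to0$ uniformly. Since $F$ is Lipschitz,
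$$
F(L_{\hat\psi}w)\le I(L_{\psi_*}w)-m+\eta|w|^2+o(1).
$$
Consequently $P_\theta(I(Y_n)\ge m)\le E_\theta e^{sF(Y_n)}\le e^{-sm+o(s)}$. Taking $m=r^2/2$ proves (ii).

For (iii), let $V\in\mathcal V$ be positive definite. Apply (ii) to $(1+1/j)V$, and let $j=j_n\to\infty$ slowly. The converse is (i).

\medskip{\it Proof of Corollary \ref{c1}.}
Suppose $\beta>\alpha>0$. For every small $\epsilon$, the supremum in the definition of $\beta$ is at most $e^{-\alpha n\epsilon^2}$ for all large $n$. Put $b_n=j^{-2}$. Let $j=j_n\to\infty$ so slowly that (\ref{zone}) holds and this bound is valid for all $\epsilon=lb_n/j$, $1\le l\le j^2$. For these values, $\sqrt\epsilon\ge j^{1/2}b_n$. By monotonicity in $r$, (\ref{gauss}) holds with $V=(2\alpha)^{-1}1$. Theorem \ref{t4}(i) then gives $\min\|Z(X)\|\le(2\alpha)^{-1}$.

Conversely, let $\lambda>\min\|Z(X)\|$, and take the estimator of Theorem \ref{t4}(ii) for $V=\lambda1$. Suppose $\beta<1/(2\lambda)$. Then there are $\epsilon_j\to0$ and $n_j\uparrow\infty$, with $n_j\epsilon_j^2\to\infty$, along which the normalized exponent stays below a constant smaller than $1/(2\lambda)$. Put $b_n=\epsilon_j$ for $n_j\le n<n_{j+1}$, and $\delta_n=\sqrt{b_n}$. This contradicts Theorem \ref{t4}(ii) with $r=\lambda^{-1/2}$.

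\section{Proof of Theorem \ref{t3}}

Let $g\in C^2(\Omega)\cap C(\bar\Omega)$ satisfy $\lambda_Z(g'')\le1$ in $\Omega$. We first show that
\begin{equation}\label{sub}
R(Z,\Omega)\ge\min_{\partial\Omega}g-\min_{\bar\Omega}g .
\end{equation}
Put $c_0=\min_{\partial\Omega}g$. Let $\tilde g=\min(g,c_0)$ in $\Omega$ and $\tilde g=c_0$ outside $\Omega$. The function $|w|^2-\tilde g(y+Lw)$ is continuous. Where $y+Lw\in\Omega$, it is the maximum of two psh functions. At all other points it satisfies the submean inequality, because $\tilde g\le c_0$ everywhere. By (\ref{psh}), $\tilde g-\min g\in\mathcal J(Z)$. This proves (\ref{sub}).

(i) In view of (\ref{sub}), only the upper bound is needed. Let $I\in\mathcal J(Z)$, $\lambda>1$ and $x\in\Omega$. Since $\lambda_Z(g''(x))=1$, there is $a$ with $(Za)^*g''(x)Za=a^*Za=1$. Use (\ref{mean}) with $\tau a$ in place of $a$. The mean increment of $I-\lambda g$ is at most $(1-\lambda)\tau^2+o(\tau^2)$, which is negative for small $\tau$. So $I-\lambda g$ attains its minimum over $\bar\Omega$ on the boundary. It follows that
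$$
I\ge\inf_{x\notin\Omega}I(x)+\lambda\min g\qquad\text{on }\mathbb R^k .
$$
Since $\inf I=0$, letting $\lambda\to1$ gives the claim.

(ii) Apply (i) to $g=(x'Qx-1)/(2\lambda)$, where $\lambda=\|Q^{1/2}ZQ^{1/2}\|$. The matrix $V=\lambda Q^{-1}\ge Z$ gives the same value for $R_G$.

(iii) Here $\lambda_Z(H)=\max(\Tr H,0)$ for real symmetric $H$. Apply (i) to $g=-u$.

(iv) The assumptions imply $\Re Z>0$, so the set of real $H\ge0$ with $\lambda_Z(H)\le1$ is compact. Hence $R_G$ is attained by a function
$$
q(x)=(x-c)'H(x-c)/2,\qquad c\in\Omega,\quad H>0,\quad\lambda_Z(H)=1 .
$$
The ellipse $\mathcal E=\{q<R_G\}$ is contained in $\Omega$. Suppose $\mathcal E\ne\Omega$. Then the contact set $\Sigma=\partial\mathcal E\cap\partial\Omega$ is a proper closed subset of $\partial\mathcal E$.

The eigenvalue $1$ of $Z^{1/2}HZ^{1/2}$ is simple, since otherwise $Z=H^{-1}$ would be real. Let $e$ be a unit eigenvector and $\zeta=Z^{1/2}e$, so that $ZH\zeta=\zeta$. If a nonzero multiple of $\zeta$ were real, we would get $(\Im Z)H\zeta=0$. This is impossible, because both matrices are invertible. Therefore the relation $x-c=\Re(z\zeta)$ defines a complex coordinate $z$ on $\mathbb R^2$.

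The compact set $\Sigma\cup\{c\}$ has connected complement. By Runge's theorem there is a polynomial $p(z)$ such that $h=\Re p$ satisfies $h(c)=0$ and $h\ge1$ on $\Sigma$. Since $h$ is harmonic in $z$, we have $\zeta^*h''\zeta=0$. First-order perturbation of a simple eigenvalue now gives
$$
\lambda_Z(H+\epsilon h'')\le1+C\epsilon^2\qquad\text{on }\bar\Omega .
$$
On $\partial\Omega$ we have $q\ge R_G$, with equality only on $\Sigma$. Hence $q+\epsilon h\ge R_G+\epsilon/2$ on $\partial\Omega$ for small $\epsilon>0$. Also $q+\epsilon h$ vanishes at $c$. By (\ref{sub}),
$$
R\ge\frac{R_G+\epsilon/2}{1+C\epsilon^2}>R_G
$$
for small $\epsilon$.

\section{Proofs of Lemmas \ref{l1}, \ref{l2} and \ref{l3}}

{\it Proof of Lemma \ref{l1}.}
We use the random purification channel of Tang, Wright and Zhandry \cite{twz}, which was applied to tomography in \cite{ps}. We recall its short construction from \cite{gml}. Regard a Haar unitary matrix $U$ as a vector of $\mathcal H$, and put
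$$
\mathcal R_l=\int|U\rangle\langle U|^{\otimes l}\,dU .
$$
The partial trace of $\mathcal R_l$ over the second factors is the identity. The operator $\mathcal R_l$ commutes with $(A\otimes1)^{\otimes l}$ for unitary $A$. By analyticity it does so for all matrices $A$. Therefore $\tau\mapsto\mathcal R_l^{1/2}(\tau\otimes1)\mathcal R_l^{1/2}$ is a channel, and it maps $\rho^{\otimes l}$ to
$$
\int|\psi\rangle\langle\psi|^{\otimes l}\,dU,\qquad\psi=\rho^{1/2}U .
$$

Draw $l$ from the Poisson law with mean $(1-\eta)n$. If $l\le n$, apply the channel to $l$ of the copies. Regard the output as a state on the symmetric Fock space over $\mathcal H$, whose coherent vectors are
$$
e(\alpha)=e^{-|\alpha|^2/2}\bigoplus_{l\ge0}\alpha^{\otimes l}/\sqrt{l!}.
$$
Haar measure is invariant under $U\mapsto e^{i\varphi}U$. So, with an unlimited supply of copies, the output would be exactly the average over $U$ of the coherent states $e(\sqrt{(1-\eta)n}\,\psi)$. The restriction $l\le n$ changes the expectation of a $[0,1]$-valued function by at most $P(l>n)\le e^{-\eta^2n/2}$. We may therefore argue conditionally on $\psi$, assuming that the state is coherent.

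A beam splitter turns this state into
$$
e(\sqrt{\eta n}\,\psi)\otimes e(\sqrt{(1-2\eta)n}\,\psi).
$$
We use the covariant measurements described in \cite{ho}. Let $\mathcal W(\beta)$ be the Weyl operators and $g$ a unit vector. Then $\pi^{-D}\mathcal W(\beta)|g\rangle\langle g|\mathcal W(\beta)^*d\beta$ is a measurement. On $e(\alpha)$ its outcome has density $\pi^{-D}|\langle g,e(\alpha-\beta)\rangle|^2$. By the Bargmann representation, a suitable $g$ gives $\beta-\alpha$ any prescribed probability density of the form $|f(\cdot)|^2e^{-|\cdot|^2}$ with $f$ entire.

Measure the first factor with $g=e(0)$, and divide the outcome by $\sqrt{\eta n}$. This gives a Gaussian pilot estimate $\hat\psi$ with
$$
P(|\hat\psi-\psi|>\sqrt b)\le2^De^{-\eta nb/2}.
$$
Measure the second factor with the vector $g$ corresponding to $h_{\hat\psi}$, and divide the outcome by $\sqrt{(1-2\eta)n}$. The result is $\psi+bw$, where $w$ has conditional density $h_{\hat\psi}$. Put
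$$
\hat T_n=t(\psi+bw)+by_{\hat\psi}.
$$

Suppose $|\hat\psi-\psi|\le\sqrt b$. If $|w|\le K_1$, then $|Y_n-y_{\hat\psi}-L_{\hat\psi}w|\le K_1\omega(\delta)$. If $|w|>K_1$, then $\eta|w|^2\ge m$. In both cases
$$
F(Y_n)\le F(y_{\hat\psi}+L_{\hat\psi}w)+\eta|w|^2+\omega_F(K_1\omega(\delta)).
$$
Since $F\le0$, this proves (\ref{red}).

\medskip{\it Proof of Lemma \ref{l2}.}
This is the standard H\"ormander--Bombieri construction. We use Theorem 4.4.2 of \cite{hor}. It states that, if $\phi$ is psh on $\mathbb C^D$ and $\vartheta$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\vartheta|^2e^{-\phi}<\infty$, then $\bar\partial g=\vartheta$ has a solution with
$$
\int|g|^2e^{-\phi}(1+|w|^2)^{-2}\le\int|\vartheta|^2e^{-\phi}.
$$
Let $\chi$ be smooth, equal to $1$ for $|w|\le r/2$, and supported in $|w|<r$. Take $\vartheta=\bar\partial\chi$ and $\phi=u+2D\ln|w|$. The function $g$ is holomorphic near $0$, where $|w|^{-2D}$ is not integrable. Hence $g(0)=0$. Since $|w|^{-2D}\ge(1+|w|^2)^{-D}$, the function $f=\chi-g$ has the required properties.

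\medskip{\it Proof of Lemma \ref{l3}.}
Let $Q$ be an isometry from $\mathbb C^{d_0}$ onto the range of $\rho_0$, and put
$$
G_\theta=\rho_\theta Q(Q^*\rho_\theta Q)^{-1/2}.
$$
By A2, $G_\theta$ is real analytic, has full column rank, and satisfies $G_\theta G_\theta^*=\rho_\theta$. Write $G=G_0$.

The matrix $Z(X)$ is the Gram matrix of the vectors $\xi_j=X_jG$. As $X$ runs over $\mathcal X$, the tuple $(\xi_j)$ runs over an affine space. Hence the set of Hermitian matrices that dominate some $Z(X)$ is closed and convex. Since $V$ lies outside it, there is a separating Hermitian matrix $P\ge0$ with
$$
\Tr PV<\min_{X\in\mathcal X}\Tr PZ(X).
$$
Adding a small multiple of the identity, we may take $P>0$. The change of parameter $\theta\mapsto(\Re P)^{1/2}\theta$ reduces $P$ to the form $1+iS$. Positivity gives $\|S\|<1$, and $\Tr PV=\Tr V$. Let $X$ be a minimizer and $Z=Z(X)$. Then $\kappa>0$.

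Put $\tau_j=\sum_lP_{lj}\xi_l$. Then $\langle G,\tau_j\rangle=0$ and $\Tr PZ=\sum_j\langle\xi_j,\tau_j\rangle$. We may add to $X_j$ any Hermitian $Y$ with $\Tr Y\rho_0=0$ and $\Tr Y\partial_l\rho=0$ for all $l$. By minimality,
$$
0=2\Re\langle YG,\tau_j\rangle=\Tr Y(\tau_jG^*+G\tau_j^*).
$$
Thus $\tau_jG^*+G\tau_j^*$ lies in the real span of $\rho_0$ and the $\partial_l\rho$. Its trace is zero, so
$$
\tau_jG^*+G\tau_j^*=\sum_lB_{lj}\,\partial_l\rho .
$$
Pairing with $X_l$ gives $B_{lj}=2\Re\langle\xi_l,\tau_j\rangle$. Hence $\Tr B=2\Tr ZP$, and (a) is proved.

The matrix $H_j=\tau_j-\sum_lB_{lj}\partial_lG$ satisfies $H_jG^*+GH_j^*=0$. Since $G$ has full column rank, $H_j=GA_j$ with $A_j$ anti-Hermitian. For small real $\gamma$ put
$$
\Phi(\gamma)=G_{B\gamma}\exp\Big\{\sum_j\gamma_jA_j\Big\}.
$$
Then $\Phi(\gamma)\Phi(\gamma)^*=\rho_{B\gamma}$. The map $\Phi$ extends holomorphically to small complex $\gamma$, and
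$$
\Phi(\gamma)=G+\sum_j\gamma_j\tau_j+O(|\gamma|^2).
$$
Put $\Psi=\Phi/\langle G,\Phi\rangle$. Then (c) holds. The difference $\Psi(\gamma)-G$ is orthogonal to $G$ and equals $\sum_l(P\gamma)_l\xi_l+O(|\gamma|^2)$. This gives (b).

\end{document}
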